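\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\St}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\kk}{\langle k\rangle}

\begin{document}
\title{Small worlds: the exact order of the distance approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour and Reinert approximated the distribution of the distance between two random points of a circle or torus carrying a Poisson number of shortcuts, with mean $n/2$. We expand this distribution in every dimension $r$, with uniform remainder $O(n^{-1}\log n)$. The Kolmogorov error of their approximation is asymptotic to an explicit multiple of $n^{-1}\log^2n$ if $r\le4$. For $r\ge5$ it has exact order $n^{-(1-\cos(2\pi/r))}$, and the leading correction oscillates in $\log n$. Their uniform bound for the circle was $O(n^{-1/5}\log^2n)$.
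\end{abstract}

\section{Introduction}

The small world networks of Watts and Strogatz \cite{WS} combine a regular local structure with a sparse set of random long range links. A similar structure appears in the epidemic model of Ball {\it et al.} \cite{BMS}. Newman, Moore and Watts \cite{NMW} passed to a continuous version, and studied its distances by a mean field heuristic. In $r$ dimensions, one takes a flat torus of volume $L$, metrized by a norm with unit ball $K$, and joins ${\rm Po}(L\rho/2)$ independent uniform pairs of points by shortcuts of length zero. Let $D$ be the resulting distance between two independent uniform points $P$ and $P'$, and put
\[
n=L\rho,\qquad \lambda_0=(r!\rho|K|)^{1/r},\qquad
\gamma=\begin{cases}1,&r\le4,\\ 1-\cos(2\pi/r),&r\ge5.\end{cases}
\]

Barbour and Reinert \cite{BR} proved that
\begin{equation}\label{limit}
\PP[\lambda_0D>\log(rn)+x]\ \to\ G(x):=\EE\exp\{-e^xWW'\},
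\end{equation}
where $W$ and $W'$ are independent copies of a branching process limit, here normalized to have mean $1$. Write $d_n$ for the supremum over $x$ of the absolute error in \eqref{limit}. For bounded $x$, their error bound is $O(n^{-1/2}\log^2n)$ on the circle (Theorem 3.9), and $O(n^{-\gamma/2}\log^{2r+1}n)$ in $r$ dimensions (Theorem 4.2). On the circle they deduce that $d_n=O(n^{-1/5}\log^2n)$ (Corollary 3.10).

Later work has mainly concerned other models, or the whole course of the spread. Discrete small worlds are treated in \cite{BR2}, and exponential edge weights by Komj\'athy and Vadon \cite{KV}. Chatterjee and Durrett \cite{CD} showed that the covered fraction in the gossip process of Aldous \cite{Al} follows a randomly shifted deterministic curve. This was extended in \cite{BR3} to gossip and small world processes in all dimensions, with polynomial error bounds, and Barbour and R\"ollin \cite{BRo} added a central limit theorem for the gossip process. The argument of \cite{BR3}, like that of \cite{BR}, uses Poisson approximation for the intersections of two clusters of size about $\sqrt n$, a step whose error bound is at best of order $n^{-1/2}$. We know of no published estimate for \eqref{limit} that passes this order, and of no lower bound.

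In this paper, we find every term in the distribution function of $D$ that is of larger order than $n^{-1}\log n$ (Theorem \ref{main}). It follows that
\[
d_n\sim\frac{\sup|G''|}{2r^2}\,\frac{\log^2n}{n}\quad(r\le4),
\qquad d_n\asymp n^{-\gamma}\quad(r\ge5).
\]
Thus in each dimension the exponent that \cite{BR} obtains for bounded $x$ can be doubled, the bound then holds for all $x$, and its order cannot be improved.

We grow only one cluster, and follow a deterministic forecast of its future volume as the cluster develops. Applying the generator of a process to the solution of its mean field equation is an established method; see Gast \cite{Ga} and Gast {\it et al.} \cite{GBT}. The difficulty here is that the process is spatial, and spends a time of order $\log n$ near an unstable equilibrium. Our treatment of that stage borrows the idea of the Poincar\'e--Dulac normal form. The complex martingales that appear are those used by Iksanov {\it et al.} \cite{IKM} to expand general branching processes.

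\section{The torus model: construction and heuristics}

Multiply lengths by $\lambda_0$ and volumes by $\rho$. The torus then has volume $n$, and an embedded ball of radius $u$ has volume $v(u):=u_+^r/r!$. We assume throughout that
\begin{equation}\label{embed}
\text{balls of radius $T+1$ are embedded, where }T:=3\log n.
\end{equation}
For a fixed norm and a torus of fixed shape, this is true for all large $n$. The letters $C,c$ denote positive constants. These, and the constants in order terms, depend only on $r$, and $n$ is large in terms of $r$. We write
\[
(v'*f)(w)=\int_0^wv'(a)f(w-a)\,da,\qquad (v'\star f)(z)=\int_0^\infty v'(a)f(z-a)\,da.
\]

As in \cite{BR}, explore outwards from $P$, and let $V(s)$ be the volume within distance $s$. Shortcuts leading out of the reached set are met with intensity $(1-V/n)\,dV$, and their far ends are uniform on its complement. Add dummy end points, uniform on the reached set, with intensity $(V/n)\,dV$. By the triangle inequality, these never help to reach anything new. The reached set is therefore a union of balls, or {\it islands}, growing at unit speed from independent uniform centres. They are born at times $0=\sigma_0<\sigma_1<\cdots$, and their number at time $s$ is $1+\Pi(V(s))$, for a unit Poisson process $\Pi$. Moreover $\PP[\lambda_0D\le t]=\EE V(t)/n$. Let $\mathcal F_s$ be the history to time $s$, and let $V_s(u)$ be the volume covered at time $u$ by the islands born up to time $s$.

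For $0\le l\le r$ and $\w^r=1$, put
\[
H_l(s)=\sum_{\sigma_j\le s}\frac{(s-\sigma_j)^l}{l!},\qquad
Y_\w=\sum_{l=0}^{r-1}\w^lH_l,\qquad Y=Y_1,\qquad M=H_0-H_r.
\]
The vector $H=(H_0,\dots,H_{r-1})$ starts at $H^\circ=(1,0,\dots,0)$, and each birth adds $H^\circ$ to it. Note that $|Y_\w|\le Y$, that $Y\ge1$ is nondecreasing, and that $Y(s)\ge1+s$ if $r\ge2$.

Ignoring overlaps replaces the birth rate $V'$ by $H_{r-1}$, and gives the pure growth process $H^*$. For this process, $W_\w(s):=e^{-\w s}Y^*_\w(s)$ is a martingale with mean $1$. By \cite[Theorem 4.1]{BR}, $W_1(s)$ converges a.s.\ to a positive limit $W$, which is $r$ times the variable so named there. Since ${\rm Var}\,W_1(s)=\int_0^se^{-2a}\EE H^*_{r-1}(a)\,da\le1$, we have $\EE W=1$ and $\EE W^2\le2$. Decomposing $W$ over the children of the first island gives the equation, familiar from \cite{CD,BR3},
\begin{equation}\label{heq}
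1-h=e^{-v'\star h},\qquad\text{where } h(z):=1-\EE\exp\{-e^zW\},\quad |\Im z|<\pi/2.
\end{equation}

Now fix $t\in[0,T]$. If the births after time $s$ are replaced by their expectations, the covered fraction $y(w)$ at time $s+w$ solves
\begin{equation}\label{forecast}
1-y=(1-g)\exp\{-v'*(y-g(0))\},
\end{equation}
with $g(w)=V_s(s+w)/n$. We define the {\it forecast\/} to be $\Psi(s):=y(t-s)$. In terms of $J=v'*(y-g(0))$, \eqref{forecast} is the differential equation $J^{(r)}=1-g(0)-(1-g)e^{-J}$ with zero initial data. Solutions are thus unique, and depend analytically on $g$ for as long as they exist. If $g(0)\le g\le1$, then $g(0)\le y\le1$, and the solution exists throughout.

The following heuristic, which is not used in the proofs, explains the corrections to \eqref{limit}. Without overlaps, the linearization of \eqref{forecast} has the solution $(rn)^{-1}\sum_\w Y_\w e^{\w w}-M/n$. When the leading mode has reached order $1$, the mode $\w$ has mean of order $n^{\Re\w-1}$, and this exceeds $1/n$ for some $\w\ne1$ just when $r\ge5$. The constant mode changes the growth rate by $M/(rn)$. Hence a birth at time $s$ advances the process in two ways: by $1/Y$ through $Y$, and by about $(\log n-s)/(rn)$ through $M$. Births occur at rate about $Y/r$, so the two effects accumulate a covariance of about $\log^2n/(2r^2n)$.

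To describe the terms, let $\Omega=\{\w:\w^r=1,\ 0<\Re\w<1\}$. For a vector $k=(k_\w,\,\w\in\Omega)$ of nonnegative integers, use the usual notation $|k|$, $k!$ and $b^k$, and set
\[
\kk=\sum_\w k_\w\w,\qquad \gamma_k=|k|-\Re\kk,\qquad \KK=\{k:\gamma_k<1\}.
\]
The set $\KK$ is finite, and equals $\{0\}$ if $r\le4$. For $k\in\KK$, with primes denoting an independent copy, define
\begin{equation}\label{Gk}
G_k(x)=\frac{(-1)^{|k|}e^{\kk x}}{k!}\lim_{s\to\infty}\lim_{u\to\infty}
\EE\Bigl\{e^{-e^xW_1(s)W_1'(u)}\prod_{\w\in\Omega}\bigl(W_\w(s)W'_\w(u)\bigr)^{k_\w}\Bigr\}.
\end{equation}
Thus $G_0=G$; we prove below that the other limits exist. Finally, let $\varpi=e^{i\pi/3}$, and let $\iota=1$ if $6$ divides $r$ and $\iota=0$ otherwise. Terms multiplied by $\iota$ are absent when $\iota=0$.

\section{The torus model: proofs}

We begin with an exact identity for the forecast. The {\it drift\/} of a process means the density of its compensator. For a function of a variable $\zeta$, write
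\[
R\psi=\psi(1)-\psi(0)-\psi'(0)=\int_0^1(1-\zeta)\psi''(\zeta)\,d\zeta.
\]
Consider a trial island born at time $s$, and let $\EE^\dagger$ denote the average over its centre. Let $I(w)$ be the volume that it shares, at age $w\le T+1-s$, with the islands born up to time $s$, and put $\Delta=v-I$. Then
\begin{equation}\label{meanI}
0\le I\le v,\qquad \EE^\dagger I(w)=v(w)V_s(s+w)/n.
\end{equation}
Let $\psi(\zeta)$ be the value at $t-s$ of the solution of \eqref{forecast} with $g$ replaced by $g_\zeta:=g+\zeta\Delta/n$, and put $\RR(s)=\EE^\dagger R\psi$.

\begin{lemma}\label{mart}
$\Psi(s)-\int_0^s\RR\,dV$ is a martingale on $[0,t]$, and $\EE\Psi(t)=\PP[\lambda_0D\le t]$.
\end{lemma}

\begin{proof}
Births have intensity $dV$, and change $\Psi$ by $\psi(1)-\psi(0)$. Between births, the Lipschitz function $V_s(\cdot)$ does not change. Advancing $s$ by $ds$ then alters \eqref{forecast}, at the absolute time $u$, by the factor $1+v(u-s)\,dV/n+O(ds^2)$. By \eqref{meanI}, this has the same first order effect as subtracting $n^{-1}\EE^\dagger\Delta\,dV$ from $g$. As $\psi'(0)$ is linear in $\Delta$, it follows that $d\Psi=-\EE^\dagger\psi'(0)\,dV$ between births. For fixed $n$, the integrands and $V$ are bounded, so the compensated process is a martingale. Finally, $\Psi(t)=V(t)/n$.
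\end{proof}

To evaluate $\RR$, we need an accurate solution of \eqref{forecast} for small complex data. Let $\St=\{z:|\Im z|\le\pi/3\}$, and write $\xi=\Re z$. Since $h(\xi)\le e^\xi$ and $h(\infty)=1$, we have $(v'\star h)(\xi)\sim v(\xi)$ as $\xi\to\infty$. Also $|1-h(z)|\le1-h(\xi+\log\cos\Im z)\le1$. Hence, on $\St$,
\begin{equation}\label{hb}
h,\,h',\,h''=e^z+O(e^{2\xi})\quad(\xi\le0),\qquad
|1-h|+|h'|+|h''|\le Ce^{-7v(\xi)/8},
\end{equation}
where the derivatives are bounded by Cauchy's estimate in a wider strip. A subscript $\w$ on $\eta$, $X$ or $G$ stands for the corresponding unit vector $k$.

\begin{lemma}\label{eta}
There are analytic functions $\eta_k$ and $X_k=v'\star\eta_k$ on $\St$, $k\in\KK$, with $\eta_0=h$, such that the power series
\[
1-\sum_{k\in\KK}b^k\eta_k\qquad\text{and}\qquad\exp\Bigl\{-\sum_{k\in\KK}b^kX_k\Bigr\}
\]
have the same coefficient of $b^k$ for each $k\in\KK$. For $k\ne0$, they satisfy
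\begin{align*}
&|\eta_k|+|X_k|\le Ce^{\Re\kk\xi},\qquad \eta_\w,\,X_\w=e^{\w z}(1+O(e^\xi))&&(\xi\le0),\\
&|X_k|\le C(1+\xi)^{r-1},\qquad|\eta_k|\le C(1+\xi)^C|1-h|&&(\xi\ge0).
\end{align*}
\end{lemma}

\begin{proof}
For $k=0$, the requirement is \eqref{heq}. For $k\ne0$, it reads
\begin{equation}\label{etaeq}
\eta_k=(1-h)(v'\star\eta_k+P_k),
\end{equation}
where $P_k$ is a linear combination of products of two or more $X_j$, whose indices are nonzero and sum to $k$. We use induction on $|k|$.

On $\xi\le0$, the map $u\mapsto(1-h)\,v'\star u$ has norm at most $a^{-r}$ with respect to $\sup e^{-a\xi}|u|$, and so is a contraction if $a>1$. If $|k|\ge2$, take $a=\Re\kk=|k|-\gamma_k>1$, and solve \eqref{etaeq} by its Neumann series. If $|k|=1$, then $P_k=0$. Since $v'\star e^{\w z}=e^{\w z}$, the function $u=\eta_\w-e^{\w z}$ must solve $u=-he^{\w z}+(1-h)\,v'\star u$, and we take $a=1+\Re\w$.

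The equations are of Volterra type, so the series converge locally uniformly on all of $\St$. Along a horizontal line, put $m(\xi)=1+\int_0^\xi|\eta_k|$. Then $|X_k|\le C(1+\xi)^{r-1}m$ and $m'\le C(1+\xi)^C|1-h|\,m$, so that $m$ is bounded, by \eqref{hb}.
\end{proof}

Given complex numbers $a_\w$, indexed by $\Omega_0:=\{0\}\cup\{\w:\w^r=1\}$, with $a_1=e^\theta$ and $\theta\in\St$, define
\begin{gather}
\e=|a_1|,\qquad b_\w=a_\w e^{-\w\theta}\ \ (\w\in\Omega),\qquad
\mu=-r^{-1}\bigl(a_0+\iota\,a_\varpi a_{\bar\varpi}/a_1\bigr),\notag\\
p(w)=a_0(1-v(w))+\sum_{\w^r=1}a_\w\sum_{j=0}^{r-1}\frac{(\w w)^j}{j!},\label{defs}\\
\Phi(w)=\sum_{k\in\KK}b^k\eta_k(w+\theta),\qquad \Phi_1(w)=-\mu\theta h'(w+\theta).\notag
\end{gather}

\begin{lemma}\label{flow}
There is a $\kappa_0=\kappa_0(r)>0$ with the following property. Suppose that $\e\le\kappa\le\kappa_0$, that $|a_0|\le\sqrt{\kappa\e}$, and that $|a_\w|\le3\e$ for $\w\ne0$. Let $f$ be continuous on an interval $[0,w_*]$, with
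\[
|f(w)|\le\kappa\e\exp\{w/4+v(w+\log\e)/8\}.
\]
Then the solution of $1-y=(1+f)\exp\{-p-v'*y\}$ exists on $[0,w_*]$, and satisfies $|y-\Phi-\Phi_1|\le C\kappa$ there.
\end{lemma}

\begin{proof}
Put $z=w+\theta$, $w_0=\log(1/\e)$ and $\nu=\sqrt{\kappa\e}$. Then $\xi=w-w_0$, $\e\le\nu\le\kappa$ and $\nu w_0\le\sqrt\kappa$. For each fixed $k$,
\begin{equation}\label{bk}
|b^k|\le C\e^{\gamma_k},\qquad |b^k|e^{\Re\kk\xi}\le Ce^{|k|\xi-\gamma_kw}.
\end{equation}
Let $X=v'\star\Phi=\sum b^kX_k(z)$. Split $\ell(w):=\sum_{\Omega_0}a_\w e^{\w w}$ as $\ell_++\ell_-$, according as $\Re\w>0$ or $\Re\w\le0$. Then $p=\ell-v'*\ell$ and $v'\star\ell_+=\ell_+$, and $|\ell_-|\le C\nu$ for $w\ge0$.

{\it An approximate solution.} Define finitely many $c_\lambda=O(\nu)$, for real $\lambda$, by
\[
e^z\sum_\lambda c_\lambda e^{i\lambda w}
=\frac12\sum_{\substack{\w,\w'\in\Omega_0\\ \Re(\w+\w')=1}}a_\w a_{\w'}e^{(\w+\w')w}.
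\]
In each pair, either both members are in $\Omega$, or one is $1$ and the other has real part $0$. The only pairs with sum $1$ are $\{0,1\}$ and $\{\varpi,\bar\varpi\}$, so $c_0=-r\mu$. Set
\[
q_0=\mu wh'(z),\qquad q_1=-\sum_{\lambda\ne0}\frac{c_\lambda e^{z+i\lambda w}}{1-(1+i\lambda)^{-r}},\qquad
\hat y=\Phi+q_0+(\ell_-+q_1)\mathbf 1_{\{\xi\le0\}},
\]
and write $\hat X=p+v'*\hat y$, $F=(1+f)e^{-\hat X}$ and $\varrho=1-F-\hat y$. By Lemma \ref{eta} and \eqref{bk}, $|\Phi-\ell_+|\le C\e^2e^w$ for $w\le0$. Hence, for $w\ge0$,
\begin{equation}\label{Xhat}
\hat X=X+\ell_-+v'*(\hat y-\Phi-\ell_-)+O(\e^2(1+w)^{r-1}).
\end{equation}
Also $(1-h)X_0'=h'$ by \eqref{heq}, and
\begin{equation}\label{q0}
v'*q_0=\mu wX_0'(z)-\mu\int_0^\infty v'(a)\min(a,w)h'(z-a)\,da.
\end{equation}

{\it The residual for $0\le w\le w_0$.} Write $\simeq$ for equality up to an error $O(\kappa e^\xi(e^{-cw}+e^{c\xi}))$. Then $f\simeq0$, and the same is true of the order term in \eqref{Xhat}. We have $X-X_0=O(e^{\xi-\gamma w})$. Expand $e^{-(X-X_0)}$ to a fixed order exceeding $\max(3,1/\gamma)$, which leaves a remainder $\simeq0$. A monomial with index $k\notin\KK$ has $|k|\ge2$, and by \eqref{bk} it is
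\[
O\bigl(\e e^\xi e^{(|k|-2)\xi-(\gamma_k-1)w}\bigr).
\]
This is $\simeq0$ unless $|k|=2$ and $\gamma_k=1$. So, by Lemma \ref{eta},
\[
1-e^{-X}\simeq\Phi-\frac12\sum_{\substack{\w,\w'\in\Omega\\ \Re(\w+\w')=1}}a_\w a_{\w'}e^{(\w+\w')w}.
\]
With $q=q_0+q_1$, we have $|v'*q|\le C\nu(1+w)e^\xi$. It follows that $(\hat X-X)^2\simeq0$, that $e^{-X}v'*q\simeq(1-h)\,v'*q$, and that $e^{-X}\ell_-\simeq\ell_--e^z\sum_{\Re\w=0}a_\w e^{\w w}$. Thus
\[
1-F\simeq\Phi+\ell_--e^z\sum_\lambda c_\lambda e^{i\lambda w}+(1-h)\,v'*q.
\]
Now $\int_0^\infty av'(a)e^{-a}\,da=r$, so \eqref{q0} gives $q_0-(1-h)\,v'*q_0\simeq r\mu e^z=-c_0e^z$. Since $\int_0^\infty v'(a)e^{-(1+i\lambda)a}\,da=(1+i\lambda)^{-r}$, we also have $q_1-(1-h)\,v'*q_1\simeq-e^z\sum_{\lambda\ne0}c_\lambda e^{i\lambda w}$. Therefore $\varrho\simeq0$. Moreover $|F|\le1+C(e^\xi+\nu)$.

{\it The residual for $w>w_0$.} Here \eqref{Xhat} and \eqref{q0} give
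\[
\hat X=X+\mu wX_0'(z)+O(\nu(1+\xi)^r).
\]
In particular, $|\hat X-X_0|\le C(\e^\gamma+\nu w_0)(1+\xi)^r\le1+v(\xi)/8$ if $\kappa_0$ is small. Expand $e^{-\hat X}=(1-h)e^{-(\hat X-X_0)}$. The monomials with $k\notin\KK$ have $|b^k|\le C\e$, and both $\e^\gamma\nu w_0$ and $(\nu w_0)^2$ are $O(\kappa)$. Hence
\[
1-e^{-\hat X}=\Phi+q_0+O\bigl(\kappa(1+\xi)^Ce^{v(\xi)/8}|1-h|\bigr).
\]
With \eqref{hb} and the bound on $f$, this yields $|\varrho|\le C\kappa e^{-v(\xi)/4}$ and $|F|\le Ce^{-v(\xi)/4}$.

{\it Stability.} The difference $u=y-\hat y$ solves $u=\varrho+F(1-e^{-v'*u})$. Put $m(w)=\sum_{j<r}\int_0^w(w-a)^j|u(a)|\,da/j!$, so that $m'=|u|+m-v'*|u|$ and $v'*|u|\le m$. For $w\le w_0$, as long as $m\le e^\xi$, we have
\[
m'\le|\varrho|+\{1+C(e^\xi+\nu)\}m,\qquad\text{whence}\qquad
e^{-\xi}m\le C\int_0^we^{w_0-a}|\varrho(a)|\,da\le C\kappa.
\]
For small $\kappa_0$, the condition $m\le e^\xi$ thus persists up to $w_0$. Beyond $w_0$, put $m_1=m(w_0)+\int_{w_0}^w|u|$, so that $v'*|u|\le C(1+\xi)^{r-1}m_1$. As long as $m_1\le1$, we have $m_1'=|u|\le|\varrho|+Ce^{-v(\xi)/8}m_1$, so $m_1\le C\kappa$ throughout. These bounds exclude explosion, and give $|u|\le C\kappa$. Finally, $\hat y-\Phi-\Phi_1=\mu zh'(z)+O(\nu)=O(\kappa)$.
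\end{proof}

The same lemma identifies the functions $\eta_k$.

\begin{corollary}\label{ident}
For $k\in\KK\setminus\{0\}$ and real $z$, the quantities
\[
-\frac{(-1)^{|k|}e^{\kk z}}{k!}\,\EE\Bigl\{e^{-e^zW_1(u)}\prod_{\w\in\Omega}W_\w(u)^{k_\w}\Bigr\}
\]
are bounded uniformly in $z$ and $u$, and converge to $\eta_k(z)$ as $u\to\infty$.
\end{corollary}

\begin{proof}
Take $a_1=\e=e^{z-u}$, $|a_\w|\le\e/r$ for $\w\in\Omega$, and the other $a_\w$ zero. Then $y(w)=1-\EE\exp\{-\sum a_\w Y^*_\w(w)\}$ satisfies $|y|\le2$. The first island contributes $p(w)$ to the sum, and has children at Poisson rate $v'$, so $1-y=e^{-p-v'*y}$. The displayed quantity is the coefficient of $b^k$ in $y(u)$, which is analytic on the polydisc $|b_\w|\le\e^{1-\Re\w}/r$. By Cauchy's estimate, it is bounded if $\e>\kappa_0$. If $\e\le\kappa_0$, Lemma \ref{flow} with $\kappa=\e$ shows that it equals $\eta_k(z)+O(\e^{1-\gamma_k}\log(1/\e))$.
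\end{proof}

We next need negative moments of $Y$. Between births, $Y'=Y-H_{r-1}$. For $j>0$, the function $\phi_j(y)=y\{1-(1+1/y)^{-j}\}$ increases on $[1,\infty)$ from $1-2^{-j}$ to $j$. Suppose that, up to a stopping time $\tau$, the birth rate is at least $H_{r-1}-2\delta Y$, where $0\le\delta\le1/8$. Since $jY^{-j-1}\ge Y^{-j}-(Y+1)^{-j}$, the drift of $Y^{-j}$ is then at most $-(1-2\delta)\phi_j(Y)Y^{-j}$. Hence, for $a\le s$,
\begin{equation}\label{neg}
\EE\{Y(s)^{-j};\,s<\tau\mid\mathcal F_a\}\le Y(a)^{-j}\exp\{-(1-2\delta)\phi_j(Y(a))(s-a)\}.
\end{equation}
If $r\ge2$, then $Y$ exceeds any given level after a bounded time. For any fixed $j'<(1-2\delta)j$, the exponential can then be replaced by $Ce^{-j'(s-a)}$. All this applies to $H^*$, with $\delta=0$ and $\tau=\infty$.

From now on, the quantities in \eqref{defs} are evaluated at
\begin{equation}\label{as}
a_\w=(Y_\w+\zeta)/(rn)\quad(\w^r=1),\qquad a_0=-(M+\zeta)/n,
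\end{equation}
with $\zeta=0$ unless stated otherwise. In particular, $\theta=\log(Y/(rn))$. The operator $R$ acts on $\zeta$, and $\nabla$ denotes the increment when $H^\circ$ is added to $H$.

\begin{lemma}\label{branch}
Let $k\in\KK$, let $\eta$ be analytic on $\St$ with $|\eta|\le C\min\{1,e^{(1-\gamma_k)\xi}\}$, and put $\varphi(w,H)=b^k\eta(w+\theta)$. Then the limit
\[
\bar\varphi(w,H):=\lim_{s\to\infty}\EE_H\varphi(w-s,H^*(s))
\]
exists, and
\begin{equation}\label{U}
U(w,H):=(\bar\varphi-\varphi)(w,H)=\int_0^\infty\EE_H\bigl\{(H_{r-1}R\varphi)(w-s,H^*(s))\bigr\}\,ds.
\end{equation}
If $Y\le n$, then $|U|+|\nabla\bar\varphi|\le C/Y$ and $|R\varphi|+|\nabla U|\le C/Y^2$. If $w\le0$, then $|U|\le C/n$. Along the small world process $(t-s,H(s))$, the drifts of $\bar\varphi$ and $U$ are respectively
\[
-(H_{r-1}-V')\nabla\bar\varphi\qquad\text{and}\qquad-H_{r-1}R\varphi-(H_{r-1}-V')\nabla U.
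\]
\end{lemma}

\begin{proof}
The function $\varphi$ is analytic in $H$ on the complex $l^1$ ball of radius $Y/4$ about $H$, and is bounded there by $C\min\{\e^{\gamma_k},\e e^{(1-\gamma_k)w}\}$. Each derivative in $H$ therefore gains a factor $C/Y$. In particular,
\[
|H_{r-1}R\varphi|\le C\min\{n^{-\gamma_k}Y^{\gamma_k-1},\,n^{-1}e^{(1-\gamma_k)w}\},
\]
and the gradient of $H_{r-1}R\varphi$ is $O(n^{-\gamma_k}Y^{\gamma_k-2})$.

Both $b_\w$ and $w+\theta$ are constant under the mean motion $w'=-1$, $Y_\w'=\w Y_\w$. Thus $\varphi(w-s,H^*(s))$ has drift $H_{r-1}R\varphi$. Dynkin's formula and \eqref{neg} now give \eqref{U} and the two bounds on $U$.

The process started at $H+H^\circ$ is the sum of independent processes started at $H$ and $H^\circ$, and the second has $\EE Y^*(s)=e^s$. Hence
\[
|\nabla U|\le Cn^{-\gamma_k}\int_0^\infty e^s\,\EE_HY^*(s)^{\gamma_k-2}\,ds.
\]
As $2-\gamma_k>1$, \eqref{neg} bounds this by $C/Y^2$ once $Y$ exceeds a constant. For smaller $Y$, use the bound on $U$. Lastly, conditioning on the first birth in \eqref{U} shows that $U$ has derivative $-H_{r-1}(R\varphi+\nabla U)$ between births, so that $\bar\varphi$ has derivative $-H_{r-1}\nabla\bar\varphi$. Adding births at rate $V'$ gives the drifts.
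\end{proof}

We now control the overlaps. Fix a small $\delta\le1/8$, with $1-2\delta>\cos(2\pi/r)$ if $r\ge2$. Put $\alpha=\delta/8$, and then fix a small $c_*>0$. Further requirements on $\delta$ and $c_*$, which depend only on $r$, appear in the next two proofs. Write $\|I\|=\sup_we^{-\alpha w}I(w)$, let $I_j$ be the overlap function of island $j$ with its predecessors, and set
\[
Z(s)=\sum_{\sigma_j\le s}\|I_j\|e^{\alpha(s-\sigma_j)},\qquad A=1+H_r/Y,\qquad
\Lambda=1+|M|+\sum_{\w^r=1,\,\w\ne1}|Y_\w|.
\]
With $S_s(u)=\sum_{\sigma_j\le s}v(u-\sigma_j)$, we have
\begin{equation}\label{SV}
S_s(s+w)=\sum_{l=0}^r\frac{H_lw^{r-l}}{(r-l)!},\qquad 0\le(S_s-V_s)(s+w)\le Ze^{\alpha w}.
\end{equation}
Since $I$ is nondecreasing, summing \eqref{meanI} over unit intervals gives
\begin{equation}\label{normI}
\|I\|\le C,\qquad\EE^\dagger\|I\|\le CAY/n,
\end{equation}
with constants that depend on $\alpha$ but not on $c_*$. Let $\tau$ be the first time $s$ at which one of the following holds:
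\[
{\rm(a)}\ s=t;\quad{\rm(b)}\ Y\ge c_*n;\quad{\rm(c)}\ Z\ge\delta Y;\quad{\rm(d)}\ V\ge2H_0+\log^2n.
\]
Before $\tau$, we have $H_r\le V+Z\le3Y+\log^2n$, and so
\begin{equation}\label{small}
A^2Y/n\le33c_*,\qquad 1\le|\theta|\le\log(rn),\qquad\theta^2Y\le Cn.
\end{equation}

\begin{lemma}\label{overlap}
We have $0\le H_{r-1}-V'\le2Z$ for almost all $s\le T$. The probability that {\rm(c)} or {\rm(d)} holds at $\tau$ is $O(n^{-1}\log n)$, and
\[
\EE\int_0^\tau\Bigl(\frac{A^2}n+\frac Z{Y^2}+\frac{|\theta|\Lambda}{nY}\Bigr)\,ds=O(n^{-1}\log n).
\]
\end{lemma}

\begin{proof}
Among the islands born up to time $s$, assign each point to the one that reaches it first, breaking ties by index. If a point on a ray from the centre of island $j$ is not assigned to $j$, then by the triangle inequality no further point of the ray is, up to radius $T+1$. Hence
\[
(S_s-V_s)(u)=\sum_j\int_0^{(u-\sigma_j)_+}v'(a)\pi_j(a)\,da,
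\]
with each $\pi_j\ge0$ nondecreasing. This function of $u$ is nondecreasing and convex. Its right derivative at $s$ is thus at most its value at $s+1$, which is at most $2Z$. In particular, \eqref{neg} applies up to $\tau$.

By Chernoff's bounds, $\Gamma:=1+\sup_a|1+\Pi(a)-a|/(1+\Pi(a))^{2/3}$ has moments of all orders, and (d) has probability at most $e^{-c\log^2n}$. Before $\tau$,
\[
|M|\le\Gamma Y^{2/3}+Z,\qquad A\le C\Gamma.
\]
Hence $\EE\int_0^\tau A^2\,ds\le CT$. By \eqref{normI}, the drift of $Z/Y^2$ is at most
\[
\{\alpha-(1-2\delta)\phi_2(1)\}Z/Y^2+CA/n\ \le\ -Z/(2Y^2)+CA/n.
\]
As $Z(0)=0$, this gives $\EE\int_0^\tau Z/Y^2\,ds\le CT/n$.

For (c), consider $(e^Z-1)e^{-\delta Y}$. It starts at $0$, and is at least $1-e^{-\delta}$ when (c) holds. Its drift is $e^{-\delta Y}$ times
\[
\alpha Ze^Z-\{\delta(Y-H_{r-1})+(1-e^{-\delta})V'\}(e^Z-1)+V'e^{Z-\delta}\,\EE^\dagger(e^{\|I\|}-1).
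\]
Before $\tau$, the expression in braces is at least $\delta Y/2$, and
\[
\alpha Ze^Z\le\alpha(1+Z)(e^Z-1)\le\tfrac14\delta Y(e^Z-1).
\]
Also $\EE^\dagger(e^{\|I\|}-1)\le CAY/n\le\delta/4$, if $c_*$ is small. So the drift is at most $Ce^{-\delta Y}AY^2/n\le CA/n$, and (c) has probability $O(T/n)$.

Finally, $(Y_\w-M)'=\w Y_\w$, so that
\[
Y_\w(s)=M(s)+\w\int_0^se^{\w(s-a)}M(a)\,da.
\]
If $r\ge2$, use \eqref{neg} with $j=1$ and $j'>\cos(2\pi/r)$, noting that $|\theta|$ is nonincreasing. This gives
\[
\EE\int_0^\tau\frac{|\theta|\Lambda}Y\,ds\le C\,\EE\int_0^\tau\frac{|\theta|(1+|M|)}Y\,ds
\le C\,\EE\int_0^\tau\Bigl(\frac{T\Gamma}{Y^{1/3}}+\frac{nZ}{Y^2}\Bigr)\,ds,
\]
the first inequality being trivial if $r=1$. By H\"older's inequality and \eqref{neg}, $\EE\{\Gamma Y(s)^{-1/3};s<\tau\}\le Ce^{-s/8}$. The right hand side is therefore $O(T)$.
\end{proof}

We can now evaluate $\RR$, first before $\tau$ and then after it. Put $\chi=h''-\iota h'/r$.

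\begin{lemma}\label{early}
For almost all $s<\tau$, with $w=t-s$,
\[
V'\RR=H_{r-1}R\Phi+\frac{|\theta|\chi(w+\theta)}{r^2n}+O\Bigl(\frac{A^2}n+\frac Z{Y^2}+\frac{|\theta|\Lambda}{nY}\Bigr).
\]
Furthermore, $\Psi(0)=\Phi(t,H^\circ)+O(n^{-1}\log n)$.
\end{lemma}

\begin{proof}
Let $\zeta$ be complex and within $Y/4$ of $[0,1]$. Then $|\zeta|\le2Y$, and the numbers \eqref{as} satisfy $\e\asymp Y/n$, $|a_0|\le CA\e$ and $|a_\w|\le3\e$ for $\w\ne0$. Put $Q(u)=\{S_s(s+u)+\zeta v(u)\}/n$. Inverting the definition of the $Y_\w$ and using \eqref{SV} shows that $p=Q-Q(0)v$. So \eqref{forecast} for $g_\zeta$ is the equation of Lemma \ref{flow}, with
\[
1+f=(1-g_\zeta)\exp\{Q-(H_r-V)v/n\},\qquad
|f|\le\bigl(|Q|^2+|Q-g_\zeta|+Zv/n\bigr)e^{|Q|}.
\]
Here $|Q-g_\zeta|(u)\le(Z+|\zeta|\|I\|)e^{u/4}/n$. Also, by \eqref{small}, for small $c_*$,
\[
|Q(u)|\le CA\e(1+u)^r\le1+v(u+\log\e)/8.
\]
We may therefore take
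\[
\kappa=C_1\{A^2Y/n+(Z+|\zeta|\|I\|)/Y\},
\]
where $C_1$ does not depend on $\delta$, $\alpha$ or $c_*$. Choose $\delta$ and then $c_*$ so that $C_1(33c_*+3\delta)\le\kappa_0$. Whenever $|\zeta|\|I\|\le2\delta Y$, Lemma \ref{flow} then gives
\begin{equation}\label{diff}
|\psi-\Phi-\Phi_1|\le C(A^2Y/n+Z/Y+|\zeta|\|I\|/Y).
\end{equation}
The case $s=\zeta=0$ is the assertion about $\Psi(0)$. We claim that
\begin{equation}\label{Rdiff}
|R(\psi-\Phi-\Phi_1)|\le CY^{-2}(A^2Y/n+Z/Y+\|I\|).
\end{equation}
If $\|I\|\le\delta$, then \eqref{diff} holds for all the $\zeta$ considered, and \eqref{Rdiff} is Cauchy's estimate. If $\|I\|>\delta$, a bound $CY^{-2}$ is enough. By \eqref{normI} and \eqref{diff}, the difference is bounded on a disc $|\zeta|\le cY$. If $cY\ge2$, Cauchy's estimate applies again. If $cY<2$, it bounds the derivative at $0$, while the values at $0$ and $1$ are bounded because $\psi(0),\psi(1)\in[0,1]$. This proves \eqref{Rdiff}.

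It remains to compute $R\Phi_1$. As a function of $\zeta$,
\[
\Phi_1=\frac{B(\zeta)}{rn}\Bigl\{M+\zeta-\iota\frac{(Y_\varpi+\zeta)(Y_{\bar\varpi}+\zeta)}{r(Y+\zeta)}\Bigr\},\qquad B=-\theta h'(w+\theta).
\]
On $[0,1]$ we have $B^{(j)}=O(|\theta|Y^{-j})$, and $B'(0)=\{|\theta|h''(w+\theta)+O(1)\}/Y$. The main terms are $R(\zeta B)=B(1)-B(0)$ and $R(\zeta^2B/(Y+\zeta))=B(1)/(Y+1)$. The remaining terms in the braces contribute $O(|\theta|\Lambda/Y^2)$. Thus
\[
R\Phi_1=\frac{|\theta|\chi(w+\theta)}{rnY}+O\Bigl(\frac1{nY}+\frac{|\theta|\Lambda}{nY^2}\Bigr).
\]
Now average \eqref{Rdiff} using \eqref{normI}, and multiply by $V'\le Y$. The lemma follows from \eqref{small}, because $V'=H_{r-1}+O(Z)$, $R\Phi=O(Y^{-2})$ and $H_{r-1}=r^{-1}\sum_{\w^r=1}\w Y_\w=Y/r+O(\Lambda)$.
\end{proof}

\begin{lemma}\label{late}
$\EE\Psi(t)-\EE\Psi(\tau)=O(n^{-1}\log n)$.
\end{lemma}

\begin{proof}
Fix an integer $u\le T$. Let $m_j$ be the fraction of the torus not covered at time $u$ by islands $0,\dots,j$, minus $\prod_{l\le j}(1-v(u-\sigma_l)/n)$; islands that are never born have $\sigma_l=\infty$. Then $m_0=0$. Given $\sigma_j$ and the earlier history, $m_j$ has mean $(1-v(u-\sigma_j)/n)m_{j-1}$, and is within $v(T)/n$ of that mean. Hoeffding's lemma and induction give $\EE\cosh(\lambda m_j)\le\exp\{j\lambda^2v(T)^2/(2n^2)\}$. So, except with probability $O(1/n)$, we have $|m_j|\le n^{-1/3}$ for all $j\le n$ and all such $u$.

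At most $n$ islands are born by time $\tau$. If (b) holds at $\tau$, then $S_\tau(\tau+w)\ge c_*nw/r!$ for $w\ge1$, by \eqref{SV}. Using Lemma \ref{overlap} and the monotonicity of $V_\tau$, we conclude that, except with probability $O(n^{-1}\log n)$, either $\tau=t$ or
\begin{equation}\label{holes}
1-V_\tau(\tau+w)/n\le\beta(w):=Ce^{-cw}+n^{-1/3},\qquad0\le w\le T-\tau.
\end{equation}
This event belongs to $\mathcal F_\tau$. As $0\le\Psi\le1$ and $V\le n$, it is enough by Lemma \ref{mart} to show that \eqref{holes} implies $|\RR(s)|\le Cn^{-2}$ for $s\ge\tau$.

For $\zeta\in[0,1]$, we then have $0\le1-y\le1-g\le\beta$ and $J\ge0$. With dots for derivatives in $\zeta$,
\begin{align*}
\dot y&=n^{-1}\Delta e^{-J}+(1-y)\,v'*\dot y,\\
\ddot y&=-2n^{-1}\Delta e^{-J}v'*\dot y-(1-y)(v'*\dot y)^2+(1-y)\,v'*\ddot y.
\end{align*}
The product of $\beta^{1/2}$ with any fixed polynomial has supremum and integral $O(1)$ on $[0,T]$. So if a function $q$ satisfies $|q|\le\varrho+\beta\,v'*|q|$ on $[0,t-s]$, Gronwall's inequality gives $\|q\|_1\le C\|\varrho\|_1$ and $|q|\le\varrho+C\|\varrho\|_1$. Applying this to $\dot y$ and then to $\ddot y$ gives
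\[
|\psi''(\zeta)|\le Cn^{-2}\{\tilde\Delta(t-s)^2+\|\tilde\Delta\|_1^2\},\qquad\tilde\Delta(w)=(1+w)^r\Delta(w).
\]
By \eqref{meanI}, $\EE^\dagger\Delta^2\le v^2\beta$. Minkowski's inequality now shows that the expression in braces has bounded mean.
\end{proof}

\begin{theorem}\label{main}
Let $r\ge1$ and $n=L\rho\to\infty$. The limits in \eqref{Gk} exist, the functions $G_k$ are bounded, and
\begin{align*}
\PP[\lambda_0D>\log(rn)+x]={}&\sum_{k\in\KK}(rn)^{\kk-|k|}G_k(x)\\
&+\frac{\log^2n}{2r^2n}\Bigl\{G''(x)-\frac\iota rG'(x)\Bigr\}+O\Bigl(\frac{\log n}n\Bigr),
\end{align*}
uniformly over all real $x$, and over all flat tori and norms satisfying \eqref{embed}.
\end{theorem}

\begin{proof}
Put $t=\log(rn)+x$. Lemma \ref{branch} applies to each term of $\Phi$, because $\Re\kk\ge1-\gamma_k$ for $k\ne0$, and also to $\chi(w+\theta)$. Denote the limits by $\bar\Phi=\Phi+U$ and $\bar\chi$. At $(t-s,H^*(s))$, we have
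\[
w+\theta=x+\log W_1(s),\qquad b_\w=(rn)^{\w-1}W_\w(s)W_1(s)^{-\w}.
\]
Corollary \ref{ident} and dominated convergence give the inner limit in \eqref{Gk}. Lemma \ref{branch} gives the outer limit, and \eqref{U} shows that it is bounded. Thus
\begin{equation}\label{bars}
\begin{aligned}
1-\bar\Phi(t,H^\circ)&=\sum_{k\in\KK}(rn)^{\kk-|k|}G_k(x),\\
\bar\chi(t,H^\circ)&=\EE\chi(x+\log W)=-G''(x)+\iota G'(x)/r.
\end{aligned}
\end{equation}

Suppose first that $0\le t\le T$. Lemmas \ref{mart} and \ref{overlap}--\ref{late} give
\[
\PP[\lambda_0D\le t]=\Phi(t,H^\circ)+\EE\int_0^\tau\Bigl\{H_{r-1}R\Phi+\frac{|\theta|\chi(t-s+\theta)}{r^2n}\Bigr\}ds+O\Bigl(\frac{\log n}n\Bigr).
\]
The drift of $U$ is $-H_{r-1}R\Phi+O(Z/Y^2)$. At time $\tau$, $U$ is bounded, and it is $O(1/n)$ in cases (a) and (b). So Lemma \ref{overlap} gives
\[
\EE\int_0^\tau H_{r-1}R\Phi\,ds=U(t,H^\circ)+O(n^{-1}\log n).
\]

For the second integral, consider $\frac12\theta^2\bar\chi$. The factor $\frac12\theta^2$ has drift $\theta+O(|\theta|(1+Z)/Y)$ and jumps $O(|\theta|/Y)$. The factor $\bar\chi=\chi+O(1/Y)$ has drift $O(Z/Y)$ and jumps $O(1/Y)$. By \eqref{small}, the product has drift
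\[
-|\theta|\chi(t-s+\theta)+O(|\theta|/Y+nZ/Y^2).
\]
At time $\tau$, the product is bounded in case (b), and also in case (a), where $|\bar\chi|\le CY/n$. It is $O(\log^2n)$ in the other cases. Lemma \ref{overlap} therefore gives
\[
\EE\int_0^\tau|\theta|\chi(t-s+\theta)\,ds=\tfrac12\log^2(rn)\,\bar\chi(t,H^\circ)+O(\log n).
\]
With \eqref{bars}, this proves the theorem for $0\le t\le T$.

If $t<0$, then $\PP[\lambda_0D\le t]=0$, while $\bar\Phi(t,H^\circ)$ and $\bar\chi(t,H^\circ)$ are $O(1/n)$ by Lemma \ref{branch}. For $t\ge T$, we show that every explicit term of the expansion is $O(1/n)$; the result then follows from the case $t=T$ by monotonicity. By \eqref{hb}, $\EE e^{-aW}\le Ca^{-7/8}$, so $\EE W^{-1/2}<\infty$. Hence $G$, $G'$ and $G''$ are $O(e^{-x/2})$. If $k\ne0$, then $r\ge5$ and $|\eta_k|\le Ce^{-\xi}$ on $\St$. Cauchy's estimate in \eqref{U}, with \eqref{neg}, then gives
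\[
|G_k(x)|\le Ce^{-x}\Bigl\{1+\int_0^\infty e^s\,\EE Y^*(s)^{\gamma_k-2}\,ds\Bigr\}\le Ce^{-x}.
\]
As $x\ge2\log n-\log r$, this completes the proof.
\end{proof}

\section{The exact rate in $r$ dimensions}

In dimensions up to four, $\KK=\{0\}$ and $\iota=0$. The function $G$ is bounded and not constant, so $G''$ does not vanish identically. Theorem \ref{main} thus has the following immediate consequence.

\begin{corollary}
If $1\le r\le4$, then
\[
d_n=\frac{\sup|G''|}{2r^2}\,\frac{\log^2n}n+O\Bigl(\frac{\log n}n\Bigr).
\]
In particular, on the circle, where $\lambda_0=2\rho$ and $G(x)=\int_0^\infty e^{-y}(1+e^xy)^{-1}\,dy$,
\[
\PP\Bigl[D>\frac1\rho\Bigl(\frac12\log(L\rho)+x\Bigr)\Bigr]
=G(2x)+\frac{\log^2(L\rho)}{2L\rho}\,G''(2x)+O\Bigl(\frac{\log(L\rho)}{L\rho}\Bigr),
\]
uniformly in $x$.
\end{corollary}

From dimension five onwards, the complex modes dominate the error.

\begin{corollary}
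If $r\ge5$ and $\w=e^{2\pi i/r}$, then, uniformly in $x$,
\[
\PP[\lambda_0D>\log(rn)+x]=G(x)+2(rn)^{-\gamma}\,\Re\bigl\{(rn)^{i\sin(2\pi/r)}G_\w(x)\bigr\}+o(n^{-\gamma}).
\]
Moreover, $cn^{-\gamma}\le d_n\le Cn^{-\gamma}$ for all large $n$.
\end{corollary}

\begin{proof}
Here $\gamma<1$, and $\gamma_k>\gamma$ for all nonzero $k$ except the unit vectors of $\w$ and $\bar\w$. Since $G_{\bar\w}=\overline{G_\w}$, the expansion and the upper bound follow from Theorem \ref{main}.

For the lower bound, take $\varphi=b_\w\eta_\w(w+\theta)$ in \eqref{U}. The function $b_\w e^{\w(w+\theta)}=a_\w e^{\w w}$ is linear in $\zeta$, so $R$ annihilates it. By Lemma \ref{eta}, $|\eta_\w(z)-e^{\w z}|\le Ce^{(1+\Re\w)\xi}$ on $\St$. Hence, at $(t-s,H^*(s))$, Cauchy's estimate gives
\[
|H_{r-1}R\varphi|\le Cn^{-\gamma}e^{(1+\Re\w)(x-s)}Y^*(s).
\]
As $\EE Y^*(s)=e^s$ and $\Re\w>0$, it follows that $G_\w(x)=-e^{\w x}(1+O(e^x))$ as $x\to-\infty$. Fix an interval of length $2\pi/\Im\w$ on which this order term has modulus at most $1/2$. For every $n$, the interval contains an $x$ at which $(rn)^{i\Im\w}e^{\w x}$ is real. At that $x$, the real part in the expansion has modulus at least $\frac12e^{x\Re\w}\ge c$.
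\end{proof}

For the fluctuations of the pure growth process, the critical dimension is $6$, where $\cos(2\pi/r)=1/2$ \cite[Theorem 4.1]{BR}. The distribution of $D$ changes its behaviour earlier, as soon as $\cos(2\pi/r)$ becomes positive, because centred fluctuations affect it only to second order. Note also that no term of Theorem \ref{main} involves the norm or the shape of the torus. For given $r$ and $n$, these alter the distribution function of $\lambda_0D$ by at most $O(n^{-1}\log n)$. The proof does use the exact form of $v$, and so it does not cover curved spaces such as the sphere.

\end{document}
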